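\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\spn}{\operatorname{span}}

\title{Tight Bounds on the Pseudo-Dimension of\\Level Auctions and Auctions with\\Personalized Reserve Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the pseudo-dimension of the $t$-level auctions of
Morgenstern and Roughgarden, for which the known upper bound with $n$ bidders
was $O(nt\log(nt))$. It is $\Theta(nt)$ for a single item and
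$\Theta(nt\log(k+1))$ for $k\le n/2$ identical units. As a consequence,
$\Theta((n+\log(1/\delta))/\varepsilon^2)$ samples are necessary and sufficient
to learn personalized reserve prices for the eager second-price auction when
the bids may be arbitrarily correlated.
\end{abstract}

\section{Introduction}

A seller who does not know the distribution of the bids can choose an auction
by trying candidates on past data. The amount of data that suffices is governed
by the \emph{pseudo-dimension} of the class of candidates, the analogue of the
VC dimension for real-valued functions~\cite{Pollard}. If revenues lie in
$[0,1]$ and the pseudo-dimension is $D$, then
$O((D+\log(1/\delta))/\varepsilon^2)$ samples estimate the expected revenues of
all candidates within $\varepsilon$, with probability at least
$1-\delta$~\cite{LLS}. The bids of different bidders need not be independent.

Morgenstern and Roughgarden~\cite{MR15} developed this approach for
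\emph{$t$-level auctions}. Each of the $n$ bidders has $t$ thresholds, his level
is the number of thresholds that his bid reaches, and higher levels are served
first. For independent bidders with values in a bounded range, a number of
levels independent of $n$ gives nearly optimal revenue~\cite{MR15}. The case
$t=1$ contains two widely used formats. One is sequential posted pricing. The
other is the \emph{eager} second-price auction, which discards every bidder
below his personal reserve price and then sells to the highest remaining
bidder~\cite{HR09,PPV}.

The standard way to bound the pseudo-dimension is to locate every threshold
among the bids in $N$ samples. There are up to $(N+1)^{nt}$ ways to do so, and
counting of this kind gives $O(nt\log(nt))$ \cite[Theorem~3.3]{MR15}. The
logarithm reappears in the bounds for eager reserve prices
\cite[Proposition~3.25]{NCEP} and for item prices \cite[Theorem~D.1]{MR16},
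whereas the lower bounds we are aware of for such classes are linear in the
number of parameters (see, e.g.,~\cite{BSV}). This leaves open whether the
logarithm belongs to the auctions or only to the analysis.

\bigskip
\noindent
{\bf Our results.}
We show that the correct factor is the logarithm of the number of winners. In
particular, it disappears for a single item.

Suppose that the sets of bidders who can be served together are the
independent sets of a matroid without loops. Let $B_1$ be a maximal independent
set, let $B_2$ be a maximal independent set among the remaining bidders, and so
on. We call these sets \emph{layers}, and define
\[
 \Phi=\sum_j |B_j|\log(|B_j|+1).
\]
Here and below, $\log$ has base two. Lemmas~\ref{lem:upper}
and~\ref{lem:lower} give the two halves of our main theorem.

\begin{theorem}\label{thm:main}
For every choice of layers and every fixed tie-breaking rule, the class of
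$t$-level auctions has pseudo-dimension less than $25\,t\Phi$. If $t=1$ or
$|B_1|=|B_2|$, the pseudo-dimension is at least $t\Phi/140$, even when bids are
restricted to $[0,1]$.
\end{theorem}

\begin{corollary}\label{cor:cases}
The pseudo-dimension is
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\Theta(nt)$ for single-item $t$-level auctions with $n\ge2$ bidders, and
hence $\Theta(n)$ for eager second-price auctions;
\item $\Theta(nt\log(k+1))$ for $t$-level auctions of $k\le n/2$ identical units,
and $O(nt\log(k+1))$ for every matroid of rank $k$;
\item $\Theta(nm\log(m+1))$ when $m$ items are sold separately to $n$ additive
buyers, either by personalized prices with the buyers in a fixed order or by
eager second-price auctions.
\end{enumerate}
\end{corollary}

Part (iii) improves the bound $O(nm\log(nm))$ of~\cite{MR16} for personalized
item prices. It also shows that the bound $O(m\log m)$ for one buyer is tight.
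Part (i) yields the exact order of the sample complexity.

\begin{corollary}\label{cor:samples}
Let bid vectors be drawn from an unknown distribution on $[0,1]^n$, and let
$\varepsilon,\delta>0$ be smaller than a suitable absolute constant. The number
of samples needed to find, with probability $1-\delta$, an eager second-price
auction whose expected revenue is within $\varepsilon$ of the best such auction
is $\Theta((n+\log(1/\delta))/\varepsilon^2)$. The same holds for sequential
posted pricing of one item in a fixed order.
\end{corollary}

For $t\ge2$, the lower bound in Theorem~\ref{thm:main} requires some
competition: if all bidders can be served together, only their first thresholds
matter. We do not determine the exact order for $t\ge2$ on every matroid that
lacks two disjoint bases.

\bigskip
\noindent
{\bf Related work.}
For independent bidders, the sample complexity of revenue maximization was
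studied by Cole and Roughgarden~\cite{CR14} and determined up to logarithmic
factors by Guo, Huang, and Zhang~\cite{GHZ}. Pseudo-dimension bounds, which
allow correlation, were extended from level auctions to many multi-item formats
in~\cite{MR16,BSV}. Jin et al.~\cite{JKMS} studied the sample complexity of
single-item posted pricing for both independent and correlated buyers.

Paes Leme, P\'al, and Vassilvitskii~\cite{PPV} compared eager reserve prices
with lazy ones, where the highest bidder is chosen before his reserve price is
examined. In a lazy auction, each sample involves only one reserve price, and
a linear bound on the pseudo-dimension follows easily. In an eager auction,
the identity of the winner depends on all reserve prices. The
survey~\cite{NCEP} records a factor of $\log n$ between the bounds for the two
formats, which Corollary~\ref{cor:cases} removes.

Our upper bound takes its main idea from the algorithm of Miyazaki and
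Tamaki~\cite{MT26} for stable marriage with ties. They replace a vector of
cutoffs, or \emph{rank-vector}, by its \emph{selector}, which records for each
woman only the best man whose cutoff admits her. They then enumerate selectors
through \emph{capacity-vectors}, which record how often each man is selected.
We keep these three notions, with thresholds as men and samples as women.
Their count rests on the exponential bound for the number of stable
matchings~\cite{KGW,PP}. We need a different bound, and prove it by revealing
the thresholds in random order. This device is used by Palmer and
P\'alv\"olgyi~\cite{PP} and, earlier, by Radhakrishnan~\cite{Radha}. We combine
it with backwards analysis~\cite{Seidel}. Our lower bound stores
logarithmically many bits per parameter, as do the superlinear lower bounds for
neural networks~\cite{Maass}.

\section{Basic definitions}\label{sec:defs}

We write $[n]=\{1,\ldots,n\}$. Let $M$ be a matroid without loops on the set
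$[n]$ of \emph{bidders}. Selling $k$ identical units corresponds to the matroid
whose independent sets are the sets of size at most $k$. We fix layers
$B_1,B_2,\ldots$ as above and let $k_i$ be the size of the layer containing
bidder $i$. Thus $\Phi=\sum_i\log(k_i+1)\ge n$.

Suppose that the ground set of a matroid is linearly ordered. The
\emph{greedy set} $G(Q)$ of a subset $Q$ is obtained by scanning $Q$ in order
and keeping each element that preserves independence. We use the following
standard facts~\cite{Oxley}.
\begin{enumerate}[label=(G\arabic*),itemsep=0pt]
\item An element of $Q$ belongs to $G(Q)$ if and only if it is not spanned by
the elements of $Q$ that precede it.
\item For every initial segment $P$ of the order, $G(Q)\cap P$ is a maximal
independent subset of $Q\cap P$.
\item If $g\notin Q$, then $G(Q\cup\{g\})=G(G(Q)\cup\{g\})$. If this set does
not contain $g$, it equals $G(Q)$.
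\end{enumerate}
We also use the matroid union theorem \cite[Section~11.3]{Oxley}: the sets
that can be partitioned into two independent sets of $M$ are the independent
sets of a matroid $M\vee M$.

A \emph{tie-breaking rule} consists of nondecreasing functions
$\sigma_i:[0,\infty)\to\mathbb R$ for $i\in[n]$. It is fixed for the whole
class. A \emph{$t$-level auction} is specified by a vector $\theta$ of real
thresholds with $0\le\theta_{i,1}\le\cdots\le\theta_{i,t}$ for every $i$. We put
$\theta_{i,t+1}=\infty$. Given a bid vector $w\in[0,\infty)^n$, the
\emph{level} $\lambda_i$ of bidder $i$ is the number of his thresholds that are
at most $w_i$. His \emph{key} is the triple $(\lambda_i,\sigma_i(w_i),-i)$.
Tuples are compared lexicographically.

The auction discards the bidders of level zero and sorts the others by
decreasing key. Their greedy set in $M$ is the set of \emph{winners}. Each
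winner pays the infimum of the bids with which he would win, the other bids
being unchanged. In particular, nobody pays more than his bid. The
\emph{revenue} $R_\theta(w)$ is the sum of the payments.

The rule $\sigma_i\equiv0$ breaks ties by a fixed order of the bidders, as in
\cite[Theorem~3.3]{MR15}. For $t=1$ it gives sequential posted pricing. The
rule $\sigma_i(b)=b$ breaks ties by bid. For $t=1$ and a single item it gives
the eager second-price auction.

A finite set $W$ of bid vectors is \emph{shattered} if there are real
\emph{witnesses} $(z_w)_{w\in W}$ such that every subset of $W$ has the form
\[
 \{w\in W:R_\theta(w)\ge z_w\}
\]
for some $\theta$. We call this set the \emph{pattern} of $\theta$. The
\emph{pseudo-dimension} is the largest size of a shattered set. The same
definitions apply to any other class of real-valued functions.

\section{Description of the encoding}\label{sec:encoding}

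Throughout Sections~\ref{sec:encoding}--\ref{sec:upper}, we fix a set $W$ of
$N\ge1$ bid vectors, called \emph{samples}, together with witnesses. Let
$d=nt$ be the number of thresholds.

\subsection{Basic idea}

We describe the pattern of an auction in three stages. First, we specify a
selector, which names in each sample the winners and the competitors who
determine their payments. Second, we specify for each payment whether it equals
a threshold or a constant. The revenue on each sample is then an affine
function of $\theta$. Third, we specify a cell in an arrangement of $N$
hyperplanes in $\mathbb R^d$. For a single item and $N\ge d$, each stage will
have at most $(CN/d)^d$ outcomes, where $C$ is an absolute constant. The total
is less than $2^N$ once $N/d$ is a large enough constant.

The difficulty lies in the first stage. In~\cite{MT26}, the selectors with a
given capacity-vector are stable matchings of a Hospitals/Residents instance,
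and cloning the hospitals bounds their number by $O(3.55^N)$ for $N$ women.
This exceeds $2^N$, so it cannot rule out shattering. We instead insert the
thresholds one at a time and record the capacity of each at the moment of its
insertion. The resulting capacity-vector determines the selector uniquely, and
its entries are small on average if the order of insertion is random.

\subsection{Rank-vectors}

A \emph{gate} is a pair $g=(i,\ell)\in E=[n]\times[t]$. It \emph{belongs} to
bidder $i$, and it is \emph{open} for a sample $w$ if $\theta_g\le w_i$.
We give preference lists to gates and samples. Neither kind of list depends on
$\theta$.

Gate $g=(i,\ell)$ lists the samples by decreasing $w_i$, with ties broken
arbitrarily. Let $p_g(w)\in[N]$ be the position of $w$ in this list. Sample $w$
lists the gates $(i,\ell)$ by decreasing $(\ell,\sigma_i(w_i),-i)$.

A \emph{rank-vector} is a vector $r\in\{0,\ldots,N\}^E$. For such a vector, put
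\[
 Q_r(w)=\{g\in E:p_g(w)\le r_g\}.
\]
The rank-vector of an auction $\theta$ is defined by letting $r_g$ be the number
of samples for which $g$ is open. These samples form an initial segment of the
list of $g$. Hence $Q_r(w)$ is exactly the set of gates open for $w$.

\subsection{Selectors}

To determine payments, a sample must select runners-up as well as winners.
Call a set of gates \emph{admissible} if its members belong to distinct bidders
and these bidders form an independent set of $M\vee M$. The admissible sets
form a matroid on $E$, obtained from $M\vee M$ by replacing each element with
$t$ parallel copies. Let $G_w(Q)$ be the greedy set of $Q\subseteq E$ in this
matroid, taken in the order of the list of $w$.

The \emph{selector} of a rank-vector $r$ is the function $X_r$ on $W$ given by
\[
 X_r(w)=G_w(Q_r(w)).
\]
The selector of an auction is that of its rank-vector. We write $\mathcal X$
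for the set of selectors of all rank-vectors. For example, in an eager
second-price auction, $X_r(w)$ names the two highest bidders who meet their
reserve prices, or all such bidders if there are fewer than two.

\subsection{Encoding selectors by capacity-vectors}

Let $\pi=(g_1,\ldots,g_d)$ be an ordering of the gates, and let $r$ be a
rank-vector. For $0\le j\le d$, put
\[
 X^j(w)=G_w\bigl(Q_r(w)\cap\{g_1,\ldots,g_j\}\bigr).
\]
The \emph{capacity-vector} $c(r,\pi)=(c_1,\ldots,c_d)$ is defined by
\[
 c_j=|\{w\in W:g_j\in X^j(w)\}|.
\]
Algorithm~\ref{alg:decode} recovers $X_r$ from this vector without knowing $r$.
In round $j$, it finds the samples that would currently accept $g_j$ (line~3),
and gives $g_j$ to the $c_j$ of them that $g_j$ likes best (line~5). A sample
may drop this gate in a later round.

\begin{algorithm}[H]
\caption{\textsc{Decode}$(\pi,c)$}\label{alg:decode}
\small
\noindent\textbf{Input:} an ordering $\pi=(g_1,\ldots,g_d)$ of $E$ and a vector
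$c\in\mathbb Z_{\ge0}^d$.
\begin{enumerate}[label=\arabic*:,leftmargin=2.8em,itemsep=0pt,parsep=0pt,topsep=2pt]
\item Set $X(w)\gets\varnothing$ for every $w\in W$.
\item \textbf{For} $j=1,\ldots,d$ \textbf{do}:
\item \quad Set $L\gets\{w\in W:g_j\in G_w(X(w)\cup\{g_j\})\}$.
\item \quad \textbf{If} $|L|<c_j$, \textbf{return} \textsc{failure}.
\item \quad For the first $c_j$ members $w$ of $L$ in the list of $g_j$, set
$X(w)\gets G_w(X(w)\cup\{g_j\})$.
\item \textbf{End for}.
\item \textbf{Return} $X$.
\end{enumerate}
\end{algorithm}

\section{Correctness}

This section verifies that the encoding retains the information we need.
We begin with the passage from capacity-vectors to selectors.

\begin{lemma}\label{lem:decode}
For every rank-vector $r$ and ordering $\pi$, Algorithm~\ref{alg:decode}
returns $X_r$ on input $(\pi,c(r,\pi))$.
\end{lemma}
\begin{proof}
We show by induction that $X=X^j$ after round $j$. This is clear for $j=0$.
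Suppose that $X=X^{j-1}$ at the start of round $j$, and consider a sample $w$.
If $p_{g_j}(w)>r_{g_j}$, then $g_j\notin Q_r(w)$, so $X^j(w)=X^{j-1}(w)$.
Otherwise, (G3) gives
\[
 X^j(w)=G_w\bigl(X^{j-1}(w)\cup\{g_j\}\bigr).
\]
This set contains $g_j$ if $w\in L$, and it equals $X^{j-1}(w)$ if $w\notin L$.

Thus the samples whose selection changes are exactly those with
$g_j\in X^j(w)$, and these are the samples $w\in L$ with
$p_{g_j}(w)\le r_{g_j}$. There are $c_j$ of them, and they precede the other
members of $L$ in the list of $g_j$. So line~4 does not fail, and line~5
produces $X^j$. Finally, $X^d=X_r$.
\end{proof}

We now pass from selectors to winners and payments.

\begin{lemma}\label{lem:payments}
Let $X$ be the selector of an auction $\theta$, and let $w\in W$.
(i) The set of winners on $w$ is determined by $w$ and $X(w)$.
(ii) For each winner $i$, there are $\ell\in[t]$ and $\beta\in[0,\infty]$,
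determined by $i$, $w$, and $X(w)$, such that $i$ pays
\[
 \min\{\theta_{i,\ell+1},\max\{\theta_{i,\ell},\beta\}\}.
\]
\end{lemma}
\begin{proof}
Let $A$ be the set of bidders of positive level, sorted by decreasing key.
The first open gate of $i\in A$ in the list of $w$ is $(i,\lambda_i)$. His other
open gates are parallel to it, so they are not selected. Therefore
\[
 X(w)=\{(i,\lambda_i):i\in Z\},
\]
where $Z$ is the greedy set of $A$ in $M\vee M$. In particular, $w$ and $X(w)$
determine $Z$ and the keys of its members.

From now on, spans are taken in $M$. We claim that for every initial segment
$P$ of $A$ and every bidder $i$,
\begin{equation}\label{eq:span}
 \spn\bigl((Z\cap P)\setminus\{i\}\bigr)=\spn\bigl(P\setminus\{i\}\bigr).
\end{equation}
Partition $Z\cap P$ into independent sets $I_1$ and $I_2$ of $M$. By (G2), a
bidder in $P\setminus Z$ cannot be added to either set without destroying
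independence. So he is spanned by each of them. At least one of the two sets
avoids $i$, which proves~\eqref{eq:span}.

For (i), recall from (G1) that $i\in A$ wins exactly when his predecessors in
$A$ do not span him. If $i\notin Z$, the argument just given, applied to the
segment ending at $i$, shows that they do. If $i\in Z$, then
by~\eqref{eq:span} he wins exactly when his predecessors in $Z$ do not span him.
Hence the winners form the greedy set of $Z$ in $M$.

For (ii), let a winner $i$ change his bid to $b$. The other keys are unchanged.
He wins exactly when his new level is positive and he is not spanned by the
bidders of $A\setminus\{i\}$ with larger keys.

If $A\setminus\{i\}$ does not span $i$, he wins exactly when
$b\ge\theta_{i,1}$, and we take $\ell=1$ and $\beta=0$. By~\eqref{eq:span},
this case can be recognized from $Z$.

Otherwise, let $P$ be the shortest initial segment of $A$ such that
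$P\setminus\{i\}$ spans $i$. It is nonempty because $M$ has no loops. Let $j$ be
its last member. By minimality and~\eqref{eq:span}, we have
$j\in Z\setminus\{i\}$, and the same bidder $j$ is obtained if $A$ is replaced by
$Z$. Thus $j$ and his level $\ell=\lambda_j$ are determined by $i$, $w$, and
$X(w)$. Bidder $i$ wins exactly when his key exceeds that of $j$. This happens
when $b\ge\theta_{i,\ell+1}$, or when
\[
 b\ge\theta_{i,\ell}\quad\text{and}\quad(\sigma_i(b),-i)>(\sigma_j(w_j),-j).
\]
The bids $b\ge0$ that satisfy the last inequality form an upward closed set.
Let $\beta$ be its infimum, with $\beta=\infty$ if it is empty. The infimum of
the winning bids then has the stated form.
\end{proof}

\section{Upper bound}\label{sec:upper}

We count selectors first and patterns afterwards. Give bidder $i$ the weight
$y_i=1/(k_i(k_i+1))$, and give each of his gates $g$ the same weight $y_g=y_i$.
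Put
\[
 Y=\prod_{g\in E}\frac1{y_g}\le\prod_{i=1}^n(k_i+1)^{2t}=2^{2t\Phi}.
\]

\begin{lemma}\label{lem:weights}
Every independent set of $M$ has total weight at most $1$, and every admissible
set of gates has total weight at most $2$.
\end{lemma}
\begin{proof}
List the members of an independent set as $i_1,i_2,\ldots$, starting with those
in the latest layers. If $i_h\in B_j$, then $i_1,\ldots,i_h$ all lie in
$B_j\cup B_{j+1}\cup\cdots$. This union has rank $|B_j|$, so $k_{i_h}\ge h$.
The total weight is therefore at most $\sum_{h\ge1}1/(h(h+1))=1$. The bidders of
an admissible set form a union of two independent sets, which gives the second
assertion.
\end{proof}

\begin{lemma}\label{lem:count}
The number of selectors satisfies
$|\mathcal X|\le Y e^d\binom{2N+d}{d}$.
\end{lemma}
\begin{proof}
Choose one rank-vector $r$ for each $X\in\mathcal X$, and write $c(X,\pi)$ for
$c(r,\pi)$. Fix an ordering $\pi=(g_1,\ldots,g_d)$ and put
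$\alpha_j=jy_{g_j}/(2N)$. The function
\[
 \mu(c)=\prod_{j=1}^d(1-e^{-\alpha_j})e^{-\alpha_jc_j}
\]
is a probability distribution on $\mathbb Z_{\ge0}^d$. By
Lemma~\ref{lem:decode}, distinct selectors have distinct capacity-vectors, so
$\sum_X\mu(c(X,\pi))\le1$. The inequality of arithmetic and geometric means
now gives
\[
 \ln|\mathcal X|
 \le\sum_{j=1}^d\ln\frac1{1-e^{-\alpha_j}}
   +\frac1{|\mathcal X|}\sum_{X\in\mathcal X}\sum_{j=1}^d\alpha_jc_j(X,\pi).
\]
Since $y_{g_j}\le1$, we have
\[
 \frac1{1-e^{-\alpha_j}}\le1+\frac1{\alpha_j}
 \le\frac1{y_{g_j}}\Bigl(1+\frac{2N}j\Bigr).
\]
The product of the right-hand sides over $j$ is $Y\binom{2N+d}d$. Hence, for
every $\pi$,
\begin{equation}\label{eq:count}
 \ln|\mathcal X|\le\ln\left(Y\binom{2N+d}d\right)
 +\frac1{|\mathcal X|}\sum_{X\in\mathcal X}\sum_{j=1}^d
   \frac j{2N}\,y_{g_j}c_j(X,\pi).
\end{equation}

Now choose $\pi$ uniformly at random. Fix $X$ and $j$, and condition on the
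set $F=\{g_1,\ldots,g_j\}$. This determines every $X^j(w)$, while $g_j$ is
uniformly distributed in $F$. Each $X^j(w)$ is admissible, so
Lemma~\ref{lem:weights} gives
\[
 \mathbb E\bigl[y_{g_j}c_j(X,\pi)\bigm|F\bigr]
 =\frac1j\sum_{w\in W}\ \sum_{g\in X^j(w)}y_g\le\frac{2N}j.
\]
Thus the last term of~\eqref{eq:count} has expectation at most $d$, and the
lemma follows.
\end{proof}

It remains to account for the second and third stages of the encoding.

\begin{lemma}\label{lem:patterns}
Suppose that $x=N/d\ge1$. The auctions with a given selector have at most
$Y(2x+1)^d(ex)^d$ distinct patterns.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:payments}, these auctions agree on the winners of every
sample and on the pair $(\ell,\beta)$ of every winner. For each sample and each
of its winners $i$, assign the number $\beta$ to gate $(i,\ell)$, and also to
gate $(i,\ell+1)$ if $\ell<t$. Let $b_g$ be the number of assignments to gate
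$g$. The winners of a sample are independent, so $\sum_gy_gb_g\le2N$ by
Lemma~\ref{lem:weights}.

Classify the auctions by the outcomes of all comparisons $\theta_g\le\beta$ in
which $\beta$ is assigned to $g$. The comparisons at $g$ have at most $1+b_g$
joint outcomes. So the number of classes is at most
\[
 \prod_g(1+b_g)\le Y\prod_g(1+y_gb_g)\le Y\Bigl(1+\frac{2N}d\Bigr)^d.
\]

Consider one class. A payment equals $\theta_{i,\ell}$ if
$\theta_{i,\ell}>\beta$. It equals $\theta_{i,\ell+1}$ if $\ell<t$ and
$\theta_{i,\ell+1}\le\beta$. Otherwise it equals $\beta$, which is then finite.
The same alternative holds throughout the class. Hence, on this class, each
$R_\theta(w)$ agrees with an affine function of $\theta\in\mathbb R^d$.
A system of $N$ affine inequalities in $d$ variables has at most
$\sum_{j=0}^d\binom Nj\le(ex)^d$ truth patterns, by the usual bound on the
number of cells in a hyperplane arrangement.
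\end{proof}

\begin{lemma}\label{lem:upper}
If $W$ is shattered, then $N<25\,t\Phi$.
\end{lemma}
\begin{proof}
Suppose that $N\ge25\,t\Phi$. Since $\Phi\ge n$, we have $x=N/d\ge25$.
Lemmas~\ref{lem:count} and~\ref{lem:patterns}, together with
$\binom{2N+d}d\le(e(2x+1))^d$, bound the number of patterns by
\[
 Y^2\bigl(e^3x(2x+1)^2\bigr)^d.
\]
We have $\log Y^2\le4t\Phi\le0.16N$. Also, $\log(e^3x(2x+1)^2)<0.84x$ for
$x\ge25$. Indeed, $e^3\cdot25\cdot51^2<2^{21}$, and the derivative of the
left-hand side is at most $3/(x\ln2)<0.84$. So there are fewer than
$2^{0.16N+0.84N}=2^N$ patterns, and $W$ is not shattered.
\end{proof}

\section{Lower bound}

In our construction, a price stores an address, and a sample asks whether
anyone in a given set holds a given address. The first lemma shows that many
such questions can be answered independently.

\begin{lemma}\label{lem:address}
Let $q=2^h$ with $h\ge1$, and let $\kappa=q^2/2$. There are sets
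$S_{a,b}\subseteq\mathbb F_q^2$, indexed by $(a,b)\in[\kappa]\times[h]$, with
the following property. For every $T\subseteq[\kappa]\times[h]$, there is a map
$f:\mathbb F_q^2\to[\kappa+1]$ such that
\[
 (a,b)\in T\quad\Longleftrightarrow\quad f(x)=a\text{ for some }x\in S_{a,b}.
\]
\end{lemma}
\begin{proof}
Identify the elements of $\mathbb F_q$ with strings of $h$ bits. Give each
$a\in[\kappa]$ a slope $s_a\in\mathbb F_q$, using every slope $q/2$ times. Let
$S_{a,b}$ consist of the points $(x_1,x_2)$ for which bit $b$ of $x_1+s_ax_2$
is~$1$.

Given $T$, let $\xi_a\in\mathbb F_q$ have bit $b$ equal to $1$ exactly when
$(a,b)\in T$. Let $L_a$ be the line $x_1+s_ax_2=\xi_a$. A set of indices that
uses exactly $m$ slopes has at most $mq/2$ members. Each line has $q$ points,
and lines of different slopes share one point. Since $m\le q$, the lines with
these indices cover at least $mq-\binom m2\ge mq/2$ points. By Hall's theorem,
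there are distinct points $x^a\in L_a$ for $a\in[\kappa]$.

Put $f(x^a)=a$, and let $f$ equal $\kappa+1$ elsewhere. Then $x^a$ is the only
point with address $a$, and it belongs to $S_{a,b}$ exactly when $(a,b)\in T$.
\end{proof}

We next consider $k$ bidders who do not compete. For a price vector $p$, let
\[
 F_p(w)=\sum_{i\in[k]:\,w_i\ge p_i}p_i.
\]

\begin{lemma}\label{lem:prices}
For every $k\ge1$ and every nonempty open interval $J\subseteq(0,1)$, the
functions $F_p$ with $p\in J^k$ shatter a set of at least $k\log(k+1)/35$
vectors in $[0,1]^k$.
\end{lemma}
\begin{proof}
First take $k$ samples. In the $i$th, bidder $i$ bids the midpoint of $J$ and
the others bid zero. Depending on $p_i$ alone, the revenue can be made equal to
this bid or to zero. So these $k$ samples are shattered, which suffices for
$k<8$.

For $k\ge8$, let $q=2^h$ be the largest power of two with $2q^2\le k$, and apply
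Lemma~\ref{lem:address}. Choose $u_1<\cdots<u_{\kappa+1}$ in $J$ with
$u_{\kappa+1}<(1+1/k)u_1$. Associate disjoint pairs of bidders with the points
of $\mathbb F_q^2$. In sample $(a,b)$, the two bidders of each point of
$S_{a,b}$ bid $u_a$ and $u_{\kappa+2-a}$, respectively. All others bid zero.
The witness is $(|S_{a,b}|+1)u_1$.

Given $T$, take the map $f$ of Lemma~\ref{lem:address}. Give the two bidders of
$x$ the prices $u_{f(x)}$ and $u_{\kappa+2-f(x)}$, and give unpaired bidders any
prices in $J$. For $x\in S_{a,b}$, the first bidder buys when $a\ge f(x)$, and
the second buys when $a\le f(x)$. The number of sales is therefore
\[
 |S_{a,b}|+|\{x\in S_{a,b}:f(x)=a\}|.
\]
If $(a,b)\in T$, the revenue reaches the witness. Otherwise it is at most
$|S_{a,b}|u_{\kappa+1}$, which is less than the witness. So these samples are
shattered. Since $8q^2\ge k+1$, their number is
\[
 \kappa h=\frac{q^2}4\log q^2\ge\frac k{32}\bigl(\log(k+1)-3\bigr).
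\]
The larger of our two shattered sets has size at least
$\frac3{35}k+\frac{32}{35}\kappa h\ge k\log(k+1)/35$.
\end{proof}

We now place copies of this construction in different layers and at different
levels. Bidders with very small bids will decide which copy is used in a sample.

\begin{lemma}\label{lem:lower}
If $t=1$ or $|B_1|=|B_2|$, the $t$-level auctions shatter a set of at least
$t\Phi/140$ vectors in $[0,1]^n$.
\end{lemma}
\begin{proof}
Let $K=\varnothing$ if $t=1$, and let $K=B_1$ otherwise. The layers outside $K$
contribute at least $\Phi/2$ to $\Phi$. Put $s=\lceil t/2\rceil$, and choose
disjoint open intervals $J_0,\ldots,J_{s-1}$ in $(0,1)$, in increasing order.

For each layer $B$ outside $K$ and each $h\in\{0,\ldots,s-1\}$, apply
Lemma~\ref{lem:prices} to the bidders of $B$ and the interval $J_h$. We obtain a
shattered set $W_{B,h}$, its witnesses, and finitely many price vectors that
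realize all its subsets. Choose $\eta\in(0,1)$ so that, for all these finitely
many choices, $F_p(w)<z_w$ implies $F_p(w)+n\eta<z_w$. Extend each
$w\in W_{B,h}$ to all bidders by letting the members of $K$ bid $2h\eta/t$ and
the bidders outside $B\cup K$ bid zero.

Select one of the price vectors, say $p^{B,h}$, for each pair $(B,h)$. Define
\[
 \theta_{i,\ell}=
 \begin{cases}
  \ell\eta/t&\text{if }i\in K,\\
  p^{B,\lfloor\ell/2\rfloor}_i&\text{if $i$ lies in a layer $B$ outside $K$ and }\ell\le2s-1,\\
  1&\text{if }i\notin K\text{ and }\ell=2s=t.
 \end{cases}
\]
These thresholds are positive and nondecreasing in $\ell$.

Consider a sample $w\in W_{B,h}$. The members of $K$ have level $2h$, and the
bidders outside $B\cup K$ have level zero. Suppose that $i\in B$ bids $b$.
If $b\ge p^{B,h}_i$, his level is at least $2h+1$. Then only members of the
independent set $B$ precede him, so he wins. If $b<p^{B,h}_i$ and $h=0$, he is
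discarded. If $b<p^{B,h}_i$ and $h\ge1$, his level is at most $2h-1$. Then he
is either discarded or preceded by the whole basis $K$, so he loses.

Thus the members of $B$ pay $F_{p^{B,h}}(w)$ in total. The members of $K$ pay
between $0$ and $n\eta$ in total. By the choice of $\eta$, we have
$R_\theta(w)\ge z_w$ exactly when $F_{p^{B,h}}(w)\ge z_w$. The price vectors can
be selected independently, so the union of the sets $W_{B,h}$ is shattered.
Its size is at least $s\Phi/70\ge t\Phi/140$.
\end{proof}

\begin{remark*}
The upper bound requires the tie-breaking rule to be fixed. Suppose that one
item is sold by posted prices and the order of the buyers is also a parameter.
For $n\ge4$, take the largest power of two $q$ with $q^2\le n$, and identify
$q^2$ buyers with $\mathbb F_q^2$. Fix $0<u_1<\cdots<u_{\kappa+1}$. In sample
$(a,b)$, let the buyers in $S_{a,b}$ bid $u_a$ and the others zero. Give buyer
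$x$ the price $u_{f(x)}$, give the remaining buyers positive prices, and visit
the buyers by decreasing price. The revenue reaches $u_a$ exactly when
$f(x)=a$ for some $x\in S_{a,b}$. By Lemma~\ref{lem:address}, this larger class
has pseudo-dimension $\Omega(n\log n)$.
\end{remark*}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
In a matroid of rank $k$, every layer has size at most $k$, so
$\Phi\le n\log(k+1)$. For $k\le n/2$ identical units, the first two layers have
size $k$, and at least $n/2$ bidders lie in layers of size $k$. Hence
$\Phi\ge(n/2)\log(k+1)$. Theorem~\ref{thm:main} gives (ii), and (i) is the case
$k=1$.

For (iii), regard each pair of a buyer and an item as a bidder. Call a set of
pairs independent if it uses every item at most once. The two formats are the
$1$-level auctions on this matroid, with ties broken by a fixed order and by
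bid, respectively. There are $n$ layers of size $m$, so $\Phi=nm\log(m+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:samples}]
Revenues lie in $[0,1]$, and the pseudo-dimension is less than $25n$. By the
uniform convergence bound of~\cite{LLS} stated in the introduction, maximizing
the average revenue on the samples achieves the upper bound.

For the lower bound, we use the following fact \cite[Theorem~6.8]{SB}. Finding,
with probability $1-\delta$, a classifier whose error is within $\varepsilon$ of
the best in a class of VC dimension $n$ requires
$\Omega((n+\log(1/\delta))/\varepsilon^2)$ examples in the worst case. We apply
it to the class of all functions $f:[n]\to\{0,1\}$.

Convert an example $(i,a)\in[n]\times\{0,1\}$ into the vector $w$ in which bidder
$i$ bids $(1+a)/2$ and the others bid zero. Given an auction $\theta$, put
$f(i)=1$ exactly when $\theta_{i,1}>1/2$. In both formats, bidder $i$ pays
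$\theta_{i,1}$ if he wins, and the others pay nothing. Thus
\[
 R_\theta(w)\le f(i)\,a+\frac{1-f(i)}2=\frac{1+a-|f(i)-a|}2.
\]
Equality holds when all thresholds lie in $\{1/2,1\}$, and every classifier
arises from such an auction. Taking expectations, we see that an auction within
$\varepsilon$ of the best revenue yields a classifier within $2\varepsilon$ of
the smallest error. This proves the lower bound.
\end{proof}

\section*{Use of generative AI}
The results, proofs, and text of this paper were produced by an AI system,
Claude (Anthropic).

\end{document}
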